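\documentclass[a4paper,UKenglish]{lipics-v2016}

\usepackage{microtype}
\usepackage{stmaryrd,proof,amssymb,amsmath}

\newcommand{\Lb}{\mathbf{Lb^{\!*}}}
\newcommand{\Lbt}{\mathbf{Lb^{\!*}_{\triangle}}}
\newcommand{\NL}{\mathbf{NL}}
\newcommand{\NLx}{\mathbf{NLx}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\SL}{\mathop{/}}
\newcommand{\BS}{\mathop{\backslash}}
\newcommand{\Dm}{\Diamond}
\newcommand{\Bx}{\Box}
\newcommand{\Tr}{\triangle}
\newcommand{\lo}{\multimap}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Gf}{\mathfrak{G}}
\newcommand{\tr}[1]{\ulcorner #1\urcorner}
\newcommand{\fg}[1]{\llbracket #1\rrbracket}
\newcommand{\nrm}[1]{\|#1\|}
\newcommand{\CN}{\mathit{CN}}

\title{Polynomial-Time Parsing for Lambek Grammars of Arbitrary Order with Brackets and Medial Extraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Polynomial-Time Parsing for Lambek Grammars with Medial Extraction}

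\begin{document}

\maketitle

\begin{abstract}
Lambek grammars, with or without brackets, are context free. Their standard enrichments for discontinuity have an NP-complete recognition problem, even for a fixed grammar. We show that medial extraction, the main reason for enriching the calculus, can be had in polynomial time. Every grammar over the Lambek calculus with brackets and medial extraction defines a language in LOGCFL, provided that the extracted types are of first order. There is no bound on the order of the other types, the bracket depth, or the number of simultaneous gaps, and products are allowed. For Moortgat's non-associative calculus with extraction postulates we obtain the same bound with no condition on the grammar at all. Both systems generate non-semilinear languages. In contrast, second-order gaps in the associative calculus, and in-situ scope in the non-associative one, yield NP-complete languages. The main tool is an interpolation lemma in which all the gaps that cross a cut are recorded by a bounded number of counters.
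\end{abstract}

\section{Introduction}\label{S:intro}

In a categorial grammar, words are assigned logical types, and a sentence is parsed by deriving a sequent. The basic logic is the calculus of Lambek~\cite{Lambek58}. Morrill~\cite{Morrill92} and Moortgat~\cite{Moortgat96} added brackets to it in order to delimit syntactic domains. We use the version $\Lb$, which admits empty antecedents. Its types are built from variables by $\BS$, $\SL$, $\cdot$, and two unary connectives $\Dm$ and $\Bx$ (also written $\langle\rangle$ and $[]^{-1}$). An antecedent is a sequence of types and bracketed antecedents; the empty one is $\Lambda$. The axioms are $p\to p$, and these are the rules:
$$
\infer[(\BS\to)]{\Delta(\Pi,A\BS B)\to C}{\Pi\to A & \Delta(B)\to C}\qquad
\infer[(\to\BS)]{\Pi\to A\BS B}{A,\Pi\to B}\qquad
\infer[(\cdot\to)]{\Delta(A\cdot B)\to C}{\Delta(A,B)\to C}
$$
$$
\infer[(\SL\to)]{\Delta(B\SL A,\Pi)\to C}{\Pi\to A & \Delta(B)\to C}\qquad
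\infer[(\to\SL)]{\Pi\to B\SL A}{\Pi,A\to B}\qquad
\infer[(\to\cdot)]{\Gamma,\Delta\to A\cdot B}{\Gamma\to A & \Delta\to B}
$$
$$
\infer[(\Dm\to)]{\Delta(\Dm A)\to C}{\Delta([A])\to C}\quad
\infer[(\to\Dm)]{[\Pi]\to\Dm A}{\Pi\to A}\quad
\infer[(\Bx\to)]{\Delta([\Bx A])\to C}{\Delta(A)\to C}\quad
\infer[(\to\Bx)]{\Pi\to\Bx A}{[\Pi]\to A}
$$

The type $(\CN\BS\CN)\SL(S\SL N)$ of a relative pronoun accounts for ``{\sl man who Mary met}'', where the missing noun phrase is at the edge of the clause. It fails for ``{\sl man who Mary met yesterday}'', where the gap is {\em medial.} A standard remedy, due to Barry, Hepple, Leslie, and Morrill~\cite{Barry91}, is a modality $\Tr$ that lets a hypothesis move:
$$
\infer[(\Tr\to)]{\Delta(\Tr A)\to C}{\Delta(A)\to C}\qquad
\infer[(\to\Tr)]{\Tr A_1,\dots,\Tr A_k\to\Tr B}{\Tr A_1,\dots,\Tr A_k\to B}\qquad
\infer=[(\mathrm{perm})]{\Delta(\Pi,\Tr A)\to C}{\Delta(\Tr A,\Pi)\to C}
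$$
The last rule applies in both directions. We call the resulting calculus $\Lbt$. It derives
$$
\CN,\ (\CN\BS\CN)\SL(S\SL\Tr N),\ N,\ (N\BS S)\SL N,\ S\BS S\to\CN.
$$
A moving hypothesis cannot enter a bracket, so brackets remain islands for extraction. A second standard remedy starts from the non-associative calculus $\NL$~\cite{Lambek61} and adds Moortgat's extraction postulates~\cite{Moortgat99}, which we recall in Section~\ref{S:main}. Postulates of this kind are used in wide-coverage type-logical parsing~\cite{Moot18}.

Without extraction, the complexity of parsing is well understood. Pentus showed that Lambek grammars are context free~\cite{Pentus93}, and that derivability is NP-complete~\cite{Pentus06} but polynomial for bounded order~\cite{Pentus10}. Kanazawa~\cite{Kanazawa} extended the first of these results to brackets. Kanovich, Kuznetsov, Morrill, and Scedrov~\cite{KKMS} extended the last, for bounded bracket depth. They closed their paper by asking which further enrichments, or which fragments of them, remain polynomial.

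The answers so far have been mostly negative. Emms~\cite{Emms93} showed that extraction leads outside the context free languages. D\"orre~\cite{Dorre96} showed that it makes parsing NP-complete when the grammar is part of the input, and advised against letting gaps accumulate. Pshenitsyn~\cite{Pshenitsyn25} found a {\em fixed} grammar over first-order linear logic whose language is NP-complete. Moot~\cite{Moot26} recently transferred this to type-logical formalisms that have associativity, product, extraction, and infixation. These include the displacement calculus and multimodal and hybrid grammars. He asks for restrictions that ensure polynomial or LOGCFL recognition, and notes that extraction would be hard to give up. The earlier polynomial cases beyond context-freeness that we know of rely on types of a restricted shape, which imitate the rules of a mildly context-sensitive grammar; see, for example,~\cite{Moot08}.

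In this paper we prove that both standard treatments of extraction have polynomial-time recognition for every fixed grammar, with full hypothetical reasoning and any number of accumulated gaps. In the associative case the extracted types must be of first order, and we show that second order is too much. In the non-associative case no restriction is needed.

Replacing pending gaps by counters is an idea from Rambow's multiset-valued grammars~\cite{Rambow94}, where the counters travel along a phrase structure tree. A Lambek derivation provides no such tree, since associativity and higher-order types let the scope of a gap cut across any decomposition of the string. We therefore attach counters to the {\em subformulae of interpolants.} Here we build on Roorda's interpolation lemma~\cite{Roorda91}, on Pentus' thin sequents and free group argument~\cite{Pentus93}, and on Kanazawa's treatment of brackets~\cite{Kanazawa}. In the non-associative case we build on the reductions to short sequents of J\"ager~\cite{Jaeger04} and Buszkowski~\cite{Buszkowski05}.

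Section~\ref{S:main} states the results. Sections~\ref{S:tokens}--\ref{S:algo} deal with the associative calculus: we translate it into a calculus with counters, prove interpolation, and give the algorithm. Section~\ref{S:NL} deals with the non-associative calculus, Section~\ref{S:lower} contains the lower bounds, and Section~\ref{S:future} lists open questions.

\section{The Main Results}\label{S:main}

Throughout, derivations are cut-free. A {\em grammar} assigns finitely many types to each letter of an alphabet and specifies a goal type $S$. It accepts a non-empty word $a_1\dots a_n$ if some sequent $\Gamma\to S$ is derivable in which the types of $\Gamma$, read from left to right, are types of $a_1,\dots,a_n$. Thus the parser has to find the brackets as well as the types.

The succedent of a sequent is {\em positive} and the types in its antecedent are {\em negative.} Polarity is reversed in the denominator of a division and inherited in all other positions. In a grammar, the goal is positive and the lexical types are negative.

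\begin{definition}
An {\em extraction grammar} is an $\Lbt$-grammar in which every occurrence of $\Tr$ is the denominator of a positive subformula $C\SL\Tr G$ or $\Tr G\BS C$, with $G$ free of $\Tr$. These types $G$ are its {\em gap types.} A type is of {\em first order} if it is generated by $G::=p\mid q\BS G\mid G\SL q$, where $p$ and $q$ are variables.
\end{definition}

For example, $N$, $N\BS S$, $(N\BS S)\SL N$, and $S\BS S$ are of first order. Recall that LOGCFL is the class of languages logspace reducible to a context free language; it is contained in P.

\begin{theorem}\label{Th:main}
The language of every extraction grammar with first-order gap types is in LOGCFL.
\end{theorem}

Antecedents of Moortgat's calculus, which we denote by $\NLx$, are the trees $X::=A\mid X\circ X\mid[X]_i$. Here $i$ ranges over finitely many modes, each with its own $\Dm_i$ and $\Bx_i$. The logical rules are those of $\Lb$, with $\circ$ for the comma. One mode, written without an index, is {\em mobile:}
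$$
\infer[(\mathrm{R1})]{\Gamma((X\circ Y)\circ[Z])\to C}{\Gamma(X\circ(Y\circ[Z]))\to C}\qquad\qquad
\infer[(\mathrm{R2})]{\Gamma((X\circ Y)\circ[Z])\to C}{\Gamma((X\circ[Z])\circ Y)\to C}
$$
The role of $\Tr G$ is played by $\Dm\Bx G$, and the other modes mark islands. Cut is admissible in $\NLx$~\cite{Moortgat96,Moortgat99}.

\begin{theorem}\label{Th:NL}
The language of every $\NLx$-grammar is in LOGCFL.
\end{theorem}

By symmetry, the same holds for the mirror-image postulates of left-branch extraction. The third theorem shows that these classes are large, and that two natural extensions are intractable. It refers to Moortgat's rule for in-situ scope~\cite{Moortgat96q}:
$$
\infer[(\mathsf{q})]{\Gamma(\Delta(\mathsf{q}(A,B,C)))\to D}{\Delta(A)\to B & \Gamma(C)\to D}
$$

\begin{theorem}\label{Th:lower}
\begin{enumerate}
\item Each of the two classes above contains $\{a^nb^nc^n\mid n\ge1\}$ and a non-semilinear language.
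\item Some extraction grammar without products or bracket modalities, with gap types of order at most two, has an NP-complete language.
\item Some grammar over $\NL$ extended with $(\mathsf{q})$ has an NP-complete language.
\end{enumerate}
\end{theorem}

For both upper bounds we construct a context free grammar that depends on the input length, and then apply the following criterion.

\begin{lemma}\label{Lm:logcfl}
Suppose that for each $n$ there is a context free grammar $\Gf_n$ whose rules have descriptions of $O(\log n)$ bits and can be recognised, given $n$, in space $O(\log n)$. Suppose that $\Gf_n$ generates only words of $\mathcal{L}$, and generates each word of $\mathcal{L}$ of length $n$ by a tree of size polynomial in $n$. Then $\mathcal{L}$ is in LOGCFL.
\end{lemma}

\begin{proof}
A nondeterministic pushdown automaton with a logarithmic work tape guesses a leftmost derivation and checks each rule, within a polynomial time bound. Such automata accept exactly LOGCFL~\cite{Sudborough78}.
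\end{proof}

\section{A Calculus with Tokens}\label{S:tokens}

In this section we replace the hypotheses $\Tr G$ by {\em tokens,} which have no position and no internal structure. Fix a set of tokens, and let $\mu$ and $\nu$ range over finite multisets of them.

Antecedents may now contain tokens. A {\em domain} of an antecedent is its top level, or the top level of the inside of one of its brackets. We identify antecedents that differ only in the positions of tokens within their domains. We also add types $\mu\lo A$, with $\varnothing\lo A$ meaning $A$, and a constant $\eb$ that stands for an empty bracket.

\begin{definition}
Let $\Ac$ be a set of sequents $\mu,p_1,\dots,p_k\to q$, where $k\ge0$ and $p_1,\dots,p_k,q$ are atoms, and suppose that $\Ac$ is closed under cut. The calculus $\TT(\Ac)$ has the axioms $\Ac$, the axiom $[\Lambda]\to\eb$, the rules of $\Lb$, and the rules
$$
\infer[(\to\lo)]{\Pi\to\mu\lo A}{\mu,\Pi\to A}\qquad
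\infer[(\lo\to)]{\Delta(\mu,\mu\lo A)\to C}{\Delta(A)\to C}\qquad
\infer[(\eb\to)]{\Delta(\eb)\to C}{\Delta([\Lambda])\to C}
$$
\end{definition}

Read upwards, the only rule that creates tokens is a right rule. This is the property on which Section~\ref{S:interp} depends.

\begin{lemma}\label{Lm:cut}
Cut is admissible in $\TT(\Ac)$: if $\Pi\to A$ and $\Delta(A)\to C$ are derivable, then so is $\Delta(\Pi)\to C$.
\end{lemma}

\begin{proof}
Use the usual induction on $A$ and then on the sum of the heights. If the first premise ends with a left rule, or the second ends with a rule in which $A$ is not principal, the cut moves upwards. This is possible because every rule is stable under substituting an antecedent for a side type. A cut of two axioms from $\Ac$ is in $\Ac$. The principal cases for $\Lb$ are unchanged. For $\mu\lo B$ we cut $\mu,\Pi\to B$ with $\Delta(B)\to C$. For $\eb$ the required sequent is the premise of $(\eb\to)$.
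\end{proof}

Consequently the connectives are monotone in positive positions and antitone in negative ones, as in $\Lb$.

Now fix an extraction grammar with first-order gap types, and let $H$ be the set of these types. Take one token $t_G$ for each $G\in H$. Such a $G$ has a head variable $p$ and expects a string $u$ of variables on its left and a string $v$ on its right. Associate with $G$ the context free production $p\Rightarrow uv$.

\begin{definition}
The set $\Ac_H$ consists of the sequents $\mu,w\to p$ such that the string of variables $w$ can be derived from $p$ using the production of each $G\in H$ exactly $\mu(t_G)$ times.
\end{definition}

This set contains $p\to p$ and is closed under cut. Let $(\cdot)^\circ$ replace each subformula $C\SL\Tr G$ or $\Tr G\BS C$ by $t_G\lo C^\circ$.

\begin{lemma}\label{Lm:translate}
Let $\Gamma$ be built from lexical types and brackets. Then $\Gamma\to S$ is derivable in $\Lbt$ if and only if $\Gamma^\circ\to S^\circ$ is derivable in $\TT(\Ac_H)$.
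\end{lemma}

\begin{proof}
By polarity, a derivation of $\Gamma\to S$ does not use $(\to\Tr)$. Translate each antecedent type $\Tr G$ in it as $t_G$. Then $(\mathrm{perm})$ becomes trivial, and the right rules for $C\SL\Tr G$ and $\Tr G\BS C$ become $(\to\lo)$. The sequent $t_G\to G$ follows from an axiom by right rules, so $(\Tr\to)$ becomes a cut, which is admissible. The other rules are unchanged.

Conversely, a derivation of $\Gamma^\circ\to S^\circ$ uses neither $(\lo\to)$ nor $\eb$. Read $t_G$ as $\Tr G$ and insert permutations. Each axiom of $\Ac_H$ becomes derivable in $\Lbt$, by induction on its context free derivation tree: move $\Tr G$ to its place, and apply $(\Tr\to)$ and the left rules for $G$.
\end{proof}

Next we move the axioms $\Ac_H$ into the types. For each non-empty $\mu$ introduce an atom $\tr\mu$, called a {\em trace.} Traces are not variables, and they will occur only positively. Let $\TT$ be the calculus $\TT(\Ac)$ whose atomic axioms are just $p\to p$ for variables $p$, and $\mu\to\tr\mu$. Let $h\geq 2$ bound the number of arguments of a gap type.

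\begin{definition}\label{Df:variant}
A {\em variant} of a sequent, or of a type of given polarity, is obtained by replacing occurrences of variables independently, as follows. A positive $p$ is either kept or replaced by $\tr\mu$, where $\mu\to p$ is in $\Ac_H$. A negative $p$ is replaced by
$$
\mu\lo p'\qquad\text{or}\qquad(\mu\lo p')\cdot\bigl(\nu\lo(q\BS(r\SL(q_1\cdot\ldots\cdot q_k)))\bigr),
$$
where $1\le k<h$, and the sequents $\mu,p\to p'$ and $\nu,q,q_1,\dots,q_k\to r$ are in $\Ac_H$.
\end{definition}

\begin{lemma}\label{Lm:variant}
The sequent $\Gamma^\circ\to S^\circ$ is derivable in $\TT(\Ac_H)$ if and only if one of its variants is derivable in $\TT$. In that case the variant can be chosen so that it adds only as many occurrences of tokens as there are occurrences of $\Tr$ in $\Gamma\to S$.
\end{lemma}

\begin{proof}
Suppose that a variant is derivable in $\TT$. Replace every trace in the derivation by the variable for which it was substituted. This gives a derivation in $\TT(\Ac_H)$. There, $p\to B$ is derivable for every replacement $B$ of a negative $p$. Monotonicity and cut now yield $\Gamma^\circ\to S^\circ$.

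Conversely, take a derivation in $\TT(\Ac_H)$. Every occurrence of a variable or token in its conclusion comes from exactly one axiom. So it suffices to give each axiom $\mu,p_1,\dots,p_j\to p$ a variant that is derivable in $\TT$ and adds exactly the tokens $\mu$. If $j=0$, replace $p$ by $\tr\mu$.

If $j>0$, take the context free derivation tree of the axiom. Delete the subtrees with empty yield, charging their tokens to their parents. What remains consists of leaves and branching nodes, each with a maximal, possibly trivial, unary chain above it.

Replace a leaf by $\mu'\lo p'$, where $p'$ labels the top of its chain and $\mu'$ collects the tokens of the chain. For a branching node with children labelled $q,q_1,\dots,q_k$, let $r$ label the top of its chain, and let $\nu$ collect the tokens of the node and the chain. Attach the factor $\nu\lo(q\BS(r\SL(q_1\cdot\ldots\cdot q_k)))$ to the last leaf under the first child. A leaf receives at most one factor, since the node concerned is the least common ancestor of that leaf and the next one.

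To derive this variant, apply $(\cdot\to)$ and $(\lo\to)$ everywhere, which uses up $\mu$. Then apply the attached types in the order given by the tree.
\end{proof}

\section{Interpolation}\label{S:interp}

Given a derivation in $\TT$, we make all its parts distinguishable. Each axiom $p\to p$ gets its own variable. Each token in an axiom $\mu\to\tr\mu$ or in an application of $(\lo\to)$ gets its own name. Each instance of $(\to\Dm)$, $(\Bx\to)$, or $[\Lambda]\to\eb$ gets its own index, which is put on the bracket and on the connective. Propagating these changes downwards gives a derivation in an indexed copy of $\TT$, whose bracket rules require equal indices. Lemma~\ref{Lm:cut} holds for this copy too, and erasing the names leads back to $\TT$.

We call variables, tokens, and indices {\em names.} A pair of brackets counts as one occurrence of its index. Every name occurs an even number of times in a derivable sequent. A sequent is {\em thin} if no name occurs in it more than twice. The renamed conclusion is thin, and all sequents in any derivation of a thin sequent are thin. In a rule with two premises, both occurrences of a name therefore belong to the same premise.

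\begin{definition}
A {\em segment} of an antecedent is a non-empty sequence of consecutive types and brackets of one domain, skipping the tokens of that domain. A segment $\Delta$ is {\em admissible} if every token of the antecedent lies in the domain of $\Delta$ or in a domain that encloses it. It {\em owns} those tokens of its domain whose other occurrence is inside $\Delta$.
\end{definition}

\begin{lemma}\label{Lm:interp}
Let $\Gamma(\mu,\Delta)\to C$ be thin and derivable, where $\Delta$ is an admissible segment and $\mu$ is the set of tokens that it owns. Then there is a type $I$ without traces such that
$$
\mu,\Delta\to I\qquad\text{and}\qquad\Gamma(I)\to C
$$
are derivable, every name in $I$ is a name of the given sequent, and no name occurs in $I$ twice.
\end{lemma}

\begin{proof}
By parity, the names of such an $I$ are exactly those that occur once in $\mu,\Delta$. So both new sequents are thin, and the tokens of $\mu$ do not occur in $I$.

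We use induction on the derivation. Admissibility passes to every segment chosen below. Indeed, tokens are created only at the top level, and $(\to\Bx)$ only adds an enclosing domain. The new brackets of $(\Dm\to)$ and $(\eb\to)$ contain no tokens, and neither does any bracket that fails to enclose $\Delta$. Names stay distinct whenever we combine interpolants, because these come from different premises.

{\em Case 1:} axioms. For $p\to p$ take $I=p$, and for $[\Lambda]_i\to\eb_i$ take $I=\eb_i$. The axiom $\nu\to\tr\nu$ has no segment.

{\em Case 2:} $(\to\BS)$, $(\to\SL)$, or $(\to\Bx)$. Keep the interpolant of $\Delta$ in the premise, and apply the rule to the second sequent.

{\em Case 3:} $(\to\lo)$, creating tokens $\nu$. Let $\nu'\subseteq\nu$ be those that $\Delta$ owns in the premise; there are none unless $\Delta$ is at the top level. Let $E$ be the interpolant in the premise, and put $I=\nu'\lo E$. From $\mu,\nu',\Delta\to E$ we get $\mu,\Delta\to I$. The second sequent follows by $(\lo\to)$ and then $(\to\lo)$.

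{\em Case 4:} $(\to\cdot)$. If $\Delta$ lies in one premise, then so does $\mu$, and we keep the interpolant. Otherwise $\Delta=\Delta_1,\Delta_2$ is split between the premises, and $\mu$ is split according to ownership. Take $I=E_1\cdot E_2$, where $E_j$ is the interpolant of $\Delta_j$.

{\em Case 5:} $(\to\Dm)$, with conclusion $[\Pi]_i\to\Dm_iA$. If $\Delta$ lies within $\Pi$, keep the interpolant. Otherwise $\Delta=[\Pi]_i$, and the antecedent has no tokens. Take $I=\eb_i$ if $\Pi$ is empty. If it is not, take $I=\Dm_iE$, where $E$ is the interpolant of $\Pi$.

{\em Case 6:} $(\cdot\to)$, $(\Dm\to)$, $(\eb\to)$, $(\lo\to)$, or $(\Bx\to)$. Except in Case~7, the principal type, together with its bracket for $(\Bx\to)$, is wholly inside or wholly outside $\Delta$. Keep the interpolant of the corresponding segment of the premise. Apply the rule to the first or the second sequent, respectively. The tokens consumed by $(\lo\to)$ belong to $\mu$ exactly when the principal type is inside $\Delta$, so they are on the correct side.

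{\em Case 7:} $(\Bx\to)$, where $\Delta$ is the principal type $\Bx_iA$. Its bracket contains nothing else, so $\mu$ is empty. Write the premise as $\Gamma'(\nu,A)\to C$, where $A$ owns $\nu$. We obtain $\nu,A\to E$ and $\Gamma'(E)\to C$. Put $I=\Bx_i(\nu\lo E)$. Then $\Bx_iA\to I$ follows from $A\to\nu\lo E$. The sequent $\Gamma'(\nu,[I]_i)\to C$ follows by $(\lo\to)$ and $(\Bx\to)$.

{\em Case 8:} $(\SL\to)$; the rule $(\BS\to)$ is symmetric. Write the minor premise as $\nu,\Pi\to A$, where $\nu$ are its top-level tokens, and the principal type as $B\SL A$.

If $\Delta$ lies within $\Pi$, keep the interpolant from the minor premise. If the block $B\SL A,\Pi$ is wholly inside or wholly outside $\Delta$, keep the interpolant from the major premise, as in Case~6. The other occurrences of $\nu$ are in $\Pi$ or $A$, so $\nu$ is again on the correct side.

In the two remaining situations $\Pi=\Pi_1,\Pi_2$, where $\Pi_2$ is non-empty and the border of $\Delta$ runs just before $\Pi_2$. No bracket of $\Pi$ encloses $\Delta$, so $\Pi_2$ is admissible in the minor premise. Split $\nu$ into the tokens $\nu_2$ owned by $\Pi_2$ and the rest, $\nu_1$. We obtain $F$ with
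$$
\nu_2,\Pi_2\to F\qquad\text{and}\qquad\nu_1,\Pi_1,F\to A.
$$

{\em Case 8.1:} $\Delta=\Delta_1,B\SL A,\Pi_1$. Interpolating $\Delta_1,B$ in the major premise gives $\mu_0,\Delta_1,B\to E$ and $\Gamma_0(E)\to C$. Here $\mu=\mu_0+\nu_1$. Put $I=E\SL F$. By $(\SL\to)$ we have $\mu,\Delta,F\to E$, hence $\mu,\Delta\to I$. We also have $\Gamma_0(E\SL F,\nu_2,\Pi_2)\to C$, as required.

{\em Case 8.2:} $\Delta=\Pi_2,\Delta_2$ with $\Delta_2$ non-empty. Interpolating $\Delta_2$ in the major premise gives $\mu_0,\Delta_2\to E$ and $\Gamma_0(B,E)\to C$. Here $\mu=\mu_0+\nu_2$. Put $I=F\cdot E$. Then $\mu,\Delta\to I$ follows by $(\to\cdot)$, and $\Gamma_0(B\SL A,\nu_1,\Pi_1,I)\to C$ follows by $(\SL\to)$ and $(\cdot\to)$.
\end{proof}

A part of a derivation may create and consume arbitrarily many gaps, in any order. Nevertheless, its interpolant mentions tokens through the single connective $\lo$. Since $\mu\lo(\nu\lo A)$ and $(\mu+\nu)\lo A$ derive each other, we may assume that interpolants are {\em merged:} no $\lo$ is applied directly to another $\lo$. A merged type is an ordinary type with one multiset attached to each node. It remains to bound the number of nodes.

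\begin{definition}
The {\em length} $\nrm A$ is the number of occurrences of variables in $A$, plus twice the number of occurrences of $\Dm$, $\Bx$, and $\eb$. Tokens and traces are not counted.
\end{definition}

Following Pentus and Kanazawa, consider the free group generated by the variables and by letters $l_i$, $r_i$ for each index $i$. Put
\begin{align*}
&\fg{p}=p, && \fg{A\BS B}=\fg A^{-1}\fg B, && \fg{\Dm_iA}=l_i\fg Ar_i, && \fg{\eb_i}=l_ir_i,\\
&\fg{A\cdot B}=\fg A\fg B, && \fg{B\SL A}=\fg B\fg A^{-1}, && \fg{\Bx_iA}=l_i^{-1}\fg Ar_i^{-1}, && \fg{\mu\lo A}=\fg A.
\end{align*}
Tokens and traces denote $1$, the comma denotes multiplication, and $\fg{[\Delta]_i}=l_i\fg\Delta r_i$. Inspection of the rules shows that $\fg\Gamma=\fg C$ whenever $\Gamma\to C$ is derivable. Write $|u|$ for the reduced length of $u$. No name is repeated in the interpolant $I$ of $\Delta$, so the word for $\fg I$ is already reduced. Hence
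\begin{equation}\label{Eq:length}
\nrm I=|\fg\Delta|.
\end{equation}

\begin{lemma}\label{Lm:bracket}
Let $\Gamma\to C$ be thin and derivable, with all types of length at most $L$. For every bracket $[\Delta]_i$ of $\Gamma$, both $\fg\Delta$ and $\fg{[\Delta]_i}$ have reduced length at most $L$.
\end{lemma}

\begin{proof}
Write out $\fg\Gamma\fg C^{-1}$ without reducing. This word equals $1$, and each of its generators occurs in it twice. So the two occurrences cancel each other, the cancelling pairs do not cross, and the factor between two paired letters equals $1$. The letters $l_i^{-1}$ and $r_i^{-1}$ come from a single connective of some type $A$. They enclose a word $y$ with at most $L-2$ letters.

If $A$ is inside $\Delta$, the bracket spells $l_i\,u\,l_i^{-1}y\,r_i^{-1}v\,r_i$ with $u=v=1$. Thus $\fg\Delta=l_i^{-1}yr_i^{-1}$ and $\fg{[\Delta]_i}=y$. Otherwise a cyclic shift of the whole word is $l_i\fg\Delta r_i\,u\,r_i^{-1}y\,l_i^{-1}v$ with $u=v=1$, and $\fg\Delta=y^{-1}$.
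\end{proof}

\begin{lemma}[Pentus~\cite{Pentus93}]\label{Lm:free}
If $u_1\cdots u_m=1$ in a free group and $m\ge2$, then $|u_ku_{k+1}|\le\max\{|u_k|,|u_{k+1}|\}$ for some $k<m$.
\end{lemma}

\begin{proof}
Otherwise each $u_k$ loses less than half of its letters to each neighbour. Some letter of $u_k$ then survives, and the product is not $1$.
\end{proof}

\section{The Algorithm}\label{S:algo}

Let $\Ic(L,W)$ be the set of merged types without traces, over the variables and tokens of our grammar, that have length at most $L$ and contain at most $W$ occurrences of tokens. Such a type has at most $2L$ nodes other than $\lo$. For fixed $L$ and $g$ kinds of tokens, we therefore have $|\Ic(L,W)|=O((W+1)^{2Lg})$.

\begin{lemma}\label{Lm:decompose}
Let $\Gamma\to C$ be derivable in $\TT$, where $\Gamma$ is non-empty and has no tokens in its domains. Suppose that all its types have length at most $L$, and that it has at most $2W$ occurrences of tokens. Then it can be obtained by cuts from derivable sequents of the forms
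$$
A\to I,\qquad I_1,I_2\to I,\qquad[I_1]\to I,\qquad[\Lambda]\to I,\qquad I\to C,
$$
where $A$ is a type of $\Gamma$ and $I,I_1,I_2\in\Ic(L,W)$. The number of these sequents is linear in the number of types and brackets of $\Gamma$.
\end{lemma}

\begin{proof}
Rename the derivation so that the sequent becomes thin. It then has at most $W$ token names. In an antecedent without tokens, every segment is admissible and owns nothing. So Lemma~\ref{Lm:interp} splits a thin sequent with such an antecedent into two sequents of the same kind, and introduces no new names. By~\eqref{Eq:length}, the interpolant of $\Delta$ belongs to $\Ic(L,W)$, after erasing names, whenever $|\fg\Delta|\le L$.

First interpolate each type of $\Gamma$, and then the whole antecedent, whose value is $\fg C$. This produces the sequents $A\to I$ and $I\to C$. It leaves a sequent whose types are all in $\Ic(L,W)$.

Let $s(\Gamma)$ be the number of types of $\Gamma$ plus twice the number of its brackets. If $\Gamma$ is a single type, no further step is needed. If it has none of the forms $I_1,I_2$ or $[I_1]$ or $[\Lambda]$, choose a segment $\Delta$ as follows.
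\begin{enumerate}
\item If the content of some bracket is neither empty nor a single type, choose that content.
\item Otherwise, if there is a bracket, choose the bracket itself.
\item Otherwise $\Gamma=I_1,\dots,I_m$ with $m\ge3$. Apply Lemma~\ref{Lm:free} to $\fg{I_1},\dots,\fg{I_m}$ and the inverse of the value of the succedent. If $k<m$, choose $I_k,I_{k+1}$. If $k=m$, choose $I_1,\dots,I_{m-1}$.
\end{enumerate}
In each case $|\fg\Delta|\le L$, by Lemma~\ref{Lm:bracket} or Lemma~\ref{Lm:free}, and $1<s(\Delta)<s(\Gamma)$. Interpolate $\Delta$ and continue with both sequents. The quantity $s-1$ of the old antecedent is the sum of its values for the new ones, and both are positive. This gives termination and the linear bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main}]
For each lexical or goal type $A$, every variant of $A^\circ$ has length at most $(h+2)\nrm{A^\circ}$. Let $L$ be the maximum of these bounds; it depends only on the grammar. Let $W=O(n)$ bound the number of occurrences of $\Tr$ in $n$ lexical types and the goal. We consider only variants that add at most $W$ tokens.

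The non-terminals of $\Gf_n$ are a start symbol and the members of $\Ic(L,W)$. Its rules are the following, where derivability refers to $\TT$:
\begin{center}
\begin{tabular}{ll}
$I\Rightarrow a$ & if $A'\to I$ is derivable for a variant $A'$ of $A^\circ$, where $A$ is a type of $a$;\\
$I\Rightarrow I_1\,I_2$ & if $I_1,I_2\to I$ is derivable;\\
$I\Rightarrow I_1$ & if $I_1\to I$ or $[I_1]\to I$ is derivable;\\
$I\Rightarrow\varepsilon$ & if $[\Lambda]\to I$ is derivable;\\
$\mathit{Start}\Rightarrow I$ & if $I\to S'$ is derivable for a variant $S'$ of $S^\circ$.
\end{tabular}
\end{center}
By Lemmas~\ref{Lm:cut}, \ref{Lm:variant}, and~\ref{Lm:translate}, every non-empty word generated by $\Gf_n$ is accepted by the extraction grammar. Conversely, let a word of length $n$ be accepted. Lemmas~\ref{Lm:translate}, \ref{Lm:variant}, and~\ref{Lm:decompose} give it a parse tree in $\Gf_n$. Each bracket of the antecedent shares its index with a modality, so there are $O(n)$ brackets, and the tree has size $O(n)$.

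A rule, including the variant that justifies it, is described by a bounded number of integers of magnitude $O(n)$. For fixed $w$ and $p$, the set of all $\mu$ such that $\mu,w\to p$ is in $\Ac_H$ is semilinear, by Parikh's theorem~\cite{Parikh66}. Only finitely many such sets appear in Definition~\ref{Df:variant}, so being a variant can be tested in space $O(\log n)$.

Finally, the sequents in the side conditions have boundedly many connectives, each $\lo$ counting as one. A cut-free derivation of such a sequent has boundedly many steps, and is again described by a bounded number of integers of magnitude $O(n)$. Exhaustive search therefore takes space $O(\log n)$. Lemma~\ref{Lm:logcfl} applies, the empty word being rejected outright.
\end{proof}

Explicitly, one can list the rules of $\Gf_n$ and run a standard context free parser, in total time $n^{O(L(g+1))}$ for a fixed grammar with $g$ gap types.

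\section{The Non-associative Calculus}\label{S:NL}

We now prove Theorem~\ref{Th:NL}. The previous argument does not apply, since gaps of any order are allowed, and since whole constituents, including lexical ones, can become mobile. In compensation, the antecedent is a tree along which counters can travel.

Fix an $\NLx$-grammar. Let $\Phi$ consist of the subformulae of its types, together with $\Dm_i\Bx_iA$ for every subformula $\Bx_iA$. In this section a {\em token} is a type $B$ such that $\Dm B\in\Phi$, for the mobile mode. For a multiset $\mu=\{B_1,\dots,B_k\}$ put
$$
X\star\mu=(\dots(X\circ[B_1])\dots)\circ[B_k],\qquad A\SL\mu=(\dots(A\SL\Dm B_k)\dots)\SL\Dm B_1.
$$
By (R2), the order of the $B_j$ does not affect derivability. The sequent $(A\SL\mu)\star\mu\to A$ is derivable, and $X\star\mu\to A$ implies $X\to A\SL\mu$.

\begin{definition}
An {\em item} $X\vdash_\mu C$ is {\em valid} if $X\star\mu\to C$ is derivable. It is {\em provable} if it follows by the rules below, in which $A$, $B$, $C$, and all types in the items belong to $\Phi$.
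\begin{description}
\item[(I1)] $A\vdash_\varnothing A$.
\item[(I2)] From $X\vdash_\varnothing B$ infer $[X]_i\vdash_\varnothing\Dm_iB$.
\item[(I3)] From $X\vdash_\mu A$ and $Y\vdash_\nu B$ infer $X\circ Y\vdash_{\mu+\nu}C$, if $A\circ B\to C$ is derivable.
\item[(I4)] From $X\vdash_{\mu+B}A$ and $Y\vdash_\nu\Dm B$ infer $X\circ Y\vdash_{\mu+\nu}A$.
\item[(I5)] From premises that yield $X\circ\Dm B\vdash_\mu C$ by (I3) or (I4), infer $X\vdash_{\mu+B}C$.
\item[(I6)] From $X\vdash_{\mu+\nu}A$ infer $X\vdash_\mu C$, if $A\SL\nu\to C$ is derivable.
\item[(I7)] From $X\vdash_\mu A\cdot B$ and $A\circ B\vdash_\nu C$ infer $X\vdash_{\mu+\nu}C$.
\end{description}
\end{definition}

\begin{lemma}\label{Lm:sound}
These rules preserve validity, even if $X$ and $Y$ contain types outside $\Phi$. Only finitely many triples $(A,\nu,C)$ satisfy the side condition of (I6).
\end{lemma}

\begin{proof}
For (I3) and (I4), cut and $(\Dm\to)$ give a sequent with antecedent $(X\star\mu)\circ(Y\star\nu)$. Rules (R1) and (R2) turn this into $(X\circ Y)\star(\mu+\nu)$. For (I5), cut with $[B]\to\Dm B$. For (I6), cut on $A\SL\nu$. For (I7), apply $(\cdot\to)$ and cut. The first two rules are clear.

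For finiteness, we claim that in a derivable sequent $\Gamma(A\SL\nu)\to C$ there are at least $|\nu|$ occurrences of variables outside the displayed type. Follow that type upwards. No rule increases the number of variables outside it. Each application of $(\SL\to)$ to it removes one element of $\nu$ and a non-empty part of the antecedent. This proves the claim, and so in (I6) the size of $C$ bounds $|\nu|$.
\end{proof}

In a proof of an item with left-hand side $\Gamma(X)$, the occurrence $X$ has a {\em chain} of items with left-hand side $X$. The first is obtained by one of (I1)--(I4), and each later one is obtained from its predecessor by one of (I5)--(I7). The subsequent rules do not inspect $X$. So if $X\vdash_\nu F$ is in the chain and $X'\vdash_\nu F$ is provable, we may {\em replace} $X$ by $X'$ in the conclusion. By Lemma~\ref{Lm:sound}, the same holds with ``valid'' in place of ``provable''.

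\begin{lemma}\label{Lm:lift}
If $X\circ\Dm B\vdash_\mu C$ is provable, then so is $X\vdash_{\mu+B}C$, with at most one more application of (I5). No additional application is needed if the chain of $X\circ\Dm B$ starts with (I4) whose right premise is the axiom $\Dm B\vdash_\varnothing\Dm B$.
\end{lemma}

\begin{proof}
Change the first step of that chain into (I5). In the special case, use the left premise of that step instead. The rest of the chain can be repeated with $X$ as the left-hand side and with $B$ added to every multiset.
\end{proof}

\begin{lemma}\label{Lm:complete}
Let $X\to C$, with all types in $\Phi$, have a derivation with $N$ applications of logical rules. Then $X\vdash_\varnothing C$ has a proof that uses each of (I5) and (I7) at most $N$ times.
\end{lemma}

\begin{proof}
We construct the proof by induction on the derivation, and count afterwards. An axiom is (I1). The rules $(\to\cdot)$ and $(\to\Dm_i)$ are instances of (I3) and (I2).

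{\em Case 1:} $(\SL\to)$, $(\BS\to)$, or $(\Bx_i\to)$. From $Y\vdash_\varnothing A$ we get $(B\SL A)\circ Y\vdash_\varnothing B$ by (I3), and we replace the axiom for the leaf $B$ by this item. The other division is similar. For $(\Bx_i\to)$ we use $[\Bx_iA]_i\vdash_\varnothing A$, which follows by (I2) and (I6), because $\Dm_i\Bx_iA\in\Phi$.

{\em Case 2:} $(\cdot\to)$. Let $A\circ B\vdash_\nu F$ be the first item in the chain of $A\circ B$. Then (I7) gives $A\cdot B\vdash_\nu F$, and we replace.

{\em Case 3:} $(\Dm_i\to)$. The first item in the chain of $[A]_i$ is some $[A]_i\vdash_\varnothing\Dm_iB$. It is valid, so $\Dm_iA\to\Dm_iB$ is derivable. Then (I6) gives $\Dm_iA\vdash_\varnothing\Dm_iB$, and we replace.

{\em Case 4:} $(\to\SL)$, with premise $X\circ D\to A$. Let $X\vdash_\nu F$ be the last item in the chain of $X$. The item $F\SL\nu\vdash_\nu F$ is valid, so by replacement $(F\SL\nu)\circ D\to A$ is derivable. Hence $F\SL\nu\to A\SL D$ is derivable, and (I6) gives $X\vdash_\varnothing A\SL D$. The rest of the old proof is discarded. The rules $(\to\BS)$ and $(\to\Bx_i)$ are treated in the same way.

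{\em Case 5:} (R1). The premise contains $X\circ(Y\circ[Z])$. Let the first item of $[Z]$ be $[Z]\vdash_\varnothing\Dm B$, and let the last item of $Y\circ[Z]$ be $Y\circ[Z]\vdash_\nu E$. Replace $[Z]$ by the leaf $\Dm B$ and apply Lemma~\ref{Lm:lift}. This gives $Y\vdash_{\nu+B}E$.

The first item of $X\circ(Y\circ[Z])$, say with multiset $\mu$ and type $F$, was obtained by (I3) or (I4). The same rule now yields $X\circ Y\vdash_{\mu+B}F$. By (I4) with $[Z]\vdash_\varnothing\Dm B$ we get $(X\circ Y)\circ[Z]\vdash_\mu F$, and we replace. The rule (R2) is the same, with $X$ receiving the token.

No part of a proof is ever duplicated. So (I7) is used at most once for each $(\cdot\to)$. For (I5) we must take care, since one bracket can be moved many times. Call a bracket of the antecedent {\em parked} if its first item is the right premise of (I4). We claim that the number of applications of (I5), plus the number of unparked brackets, is at most the number of applications of $(\to\Dm_i)$ and $(\Bx_i\to)$.

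Each of these two rules adds one unparked bracket. In Case~5 the moved bracket ends up parked, and by Lemma~\ref{Lm:lift} an application of (I5) is added only if it was unparked before. Other parked brackets stay parked. The only remaining way for a bracket to become unparked is $(\to\BS)$, when the antecedent of the premise is $D\circ[Z]$. There we discard the proof of an item $D\vdash_{\mu+B}A$. That proof contains an application of (I5), since only (I5) introduces tokens. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:NL}]
In a derivation for a word of length $n$, each logical rule introduces one connective of the lexical types or the goal. So $N=O(n)$. The number of brackets in the antecedent is $O(n)$ too, since each comes from $(\to\Dm_i)$ or $(\Bx_i\to)$. In the proof given by Lemma~\ref{Lm:complete}, every multiset has at most $N$ elements.

The left-hand side of an item in that proof is either a subtree of the input antecedent or {\em auxiliary.} An auxiliary one occurs above a right premise of (I5) or (I7), and has the form $A$ or $A\circ B$. Give $\Gf_n$ non-terminals $(\mu,C)$ for the first kind and $(X,\mu,C)$ for the second, with $|\mu|\le N$. Its rules are (I1)--(I7), read from the conclusion to the premises. Rule (I1) produces a letter having the type $A$ in the first kind, and the empty word in the second. The start symbol is $(\varnothing,S)$.

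By Lemma~\ref{Lm:sound}, $\Gf_n$ generates only accepted words, and its side conditions form a finite table independent of $n$. By Lemma~\ref{Lm:complete}, it generates all accepted words of length $n$. The proof obtained there has $O(n)$ steps other than (I6). We may assume that no item is repeated in a run of (I6) steps, so its size is polynomial. Lemma~\ref{Lm:logcfl} applies.
\end{proof}

\section{Proof of Theorem~\ref{Th:lower} (Lower Bounds)}\label{S:lower}

To show that our grammars accept nothing unintended, we use models. For the first two parts, let $M=\Sigma^*\times\mathbb{N}^g$, where $\Sigma$ is the alphabet, and let $Z=\{\varepsilon\}\times\mathbb{N}^g$. This is a central submonoid of $M$. Given subsets $v(p)\subseteq M$, interpret product and divisions as product and residuals of subsets, and put $v(\Tr A)=v(A)\cap Z$. The bracket-free rules of $\Lbt$ are sound for inclusion.

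The one-mode calculus $\NLx$ is sound too. Interpret $\circ$ as the product, the bracket and $\Dm$ as intersection with $Z$, and $\Bx A$ as $v(A)\cup(M\setminus Z)$. Then $v(\Dm\Bx A)=v(\Tr A)$.

The grammars below admit no brackets in the antecedent of an accepting sequent. Indeed, the number of such brackets equals the number of positive $\Dm$ and negative $\Bx$ minus the number of negative $\Dm$ and positive $\Bx$, and this difference will be zero. So if $(a,0)\in v(A)$ for every type $A$ of every letter $a$, then $(w,0)\in v(S)$ for every accepted word $w$.

\begin{proof}[Proof of part 1]
Consider an automaton with $g$ counters over $\mathbb{N}$ and no zero tests. It reads one letter per step, starts with zero counters, and must end with zero counters. Take a variable for each state and each counter. Suppose that a transition from $s$ to $s'$ reads $a$, decrements $x_1,\dots,x_k$, and then increments $y_1,\dots,y_l$. Assign to $a$ the type
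$$
\bigl(s\SL(s'\SL\Tr y_1\SL\dots\SL\Tr y_l)\bigr)\SL x_1\SL\dots\SL x_k,
$$
where divisions associate to the left. For a transition that ends the run, use $s\SL x_1\SL\dots\SL x_k$. The goal is the initial state. In $\NLx$, write $\Dm\Bx$ for $\Tr$.

An accepting run gives a derivation, by induction on the run. The pending hypotheses represent the counters; those being decremented move next to the first type, and the others pass to its argument.

For the converse, let $v(x)$ consist of the pair formed by $\varepsilon$ and the unit vector of $x$. Let $v(s)$ consist of the pairs $(w,\mu)$ such that $w$ is accepted from state $s$ with counters $\mu$. Each letter then belongs to all its types. So the grammar defines exactly the language of the automaton.

Two counters suffice for $\{a^nb^nc^n\}$. Hopcroft and Pansiot~\cite{HP79} give a system with states and three counters whose set of reachable counter vectors is not semilinear. Let an automaton run this system and then empty the counters, reading a special letter for each unit of each counter. A projection of the Parikh image of its language is that set, so the language is not semilinear.
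\end{proof}

The next construction follows Pshenitsyn~\cite{Pshenitsyn25} and Moot~\cite{Moot26} in using movable hypotheses as instructions. It needs neither product nor infixation.

\begin{proof}[Proof of part 2]
Consider a nondeterministic machine with a queue, which initially holds the input. It has three kinds of instructions, to which we assign gap types:
\begin{center}
\begin{tabular}{ll}
in state $s$, remove $p$, append $q$, and go to $s'$: & $p\BS(s\SL(s'\SL q))$;\\
in state $s$, remove $p$ and go to $s'$: & $p\BS(s\SL s')$;\\
in state $s$, remove the only letter $p$ and accept: & $p\BS s$.
\end{tabular}
\end{center}
By rotating its queue, such a machine simulates a one-tape Turing machine on a padded input with polynomial overhead. So there is a fixed machine for which it is NP-hard to decide, given $w$ and a unary $k$, whether $w$ is accepted within $k$ steps.

Give each queue letter $p$ the type $p$. Give a new letter $\$$ the type $S\SL s_0$, where $s_0$ is the initial state. Give a new letter $\#$ the types $S\SL S$ and $S\SL(S\SL\Tr G)$, for all instructions $G$. We claim that $\#^k\$w$ is accepted exactly when the machine accepts $w$ within $k$ steps.

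Given a run, use the letters $\#$ to introduce its instructions. To perform a step, move its instruction just after the first queue letter and apply it. For the first kind of instruction, this reduces the goal $p,w'\to s$ to $w',q\to s'$, with the remaining instructions still pending. The other kinds are similar.

For the converse, use one coordinate of $\mathbb{N}^g$ for each instruction, and put $v(p)=\{(p,0)\}$. Let $v(s)$ consist of the pairs $(w,\mu)$ such that some accepting run from state $s$ and queue $w$ uses exactly the multiset $\mu$ of instructions. Put
$$
v(S)=\{(\#^k\$w,\mu)\mid(w,\mu+\nu)\in v(s_0)\text{ for some }\nu\text{ with }|\nu|\le k\}.
$$
The pair formed by $\varepsilon$ and the unit vector of $G$ belongs to $v(\Tr G)$. It follows that each letter belongs to all its types, which proves the claim.

The language is in NP, since a derivation has linearly many logical rules, and the permutations between two of them can be guessed at once.
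\end{proof}

\begin{proof}[Proof of part 3]
There is a fixed finite automaton for which the following problem is NP-hard: given words $w_1,\dots,w_k$, is some interleaving of them accepted? Amarilli and Paperman~\cite{AP18} prove this for the language $(ab)^*$.

For each transition from $s$ to $s'$ on $a$, give $a$ the type $\mathsf{q}(u,s',s)\SL u$. Add four letters, with the types
$$
\bullet:u,\qquad\#:(u\BS r)\SL r,\qquad\triangleleft:u\BS r,\qquad\triangleright:s\SL r\ \text{ for each final state }s.
$$
The goal is the initial state. Define trees by $T(a_1\dots a_m)=a_m\circ(\dots\circ(a_1\circ\bullet))$ and
$$
R(w_k)=T(w_k)\circ\triangleleft,\qquad R(w_1,\dots,w_k)=T(w_1)\circ(\#\circ R(w_2,\dots,w_k)).
$$
Encode the instance by the yield of $\triangleright\circ R(w_1,\dots,w_k)$; this word determines the instance.

Given an accepted interleaving, process its letters in order, with the current state as the goal. The next letter is the innermost remaining letter of some $T(w_j)$. Apply it to the $u$ beside it, and use $(\mathsf{q})$ with the whole antecedent as $\Delta$. This leaves $u$ in its place and changes the goal to the next state. At the end every $T(w_j)$ has become $u$ and the goal is a final state, so the sequent is derivable.

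For the converse, interpret types as sets of binary trees over the letters, with the usual residuals. Let $v(\mathsf{q}(A,B,C))$ consist of the trees $y$ such that $K(y)\in v(C)$ for every context $K$ that maps $v(A)$ into $v(B)$. The rule $(\mathsf{q})$ is sound for this interpretation.

Put $v(u)=\{\bullet\}$, and let $v(r)$ consist of the trees $R(\varepsilon,\dots,\varepsilon)$. Let $v(s)$ consist of the trees $\triangleright\circ R(w_1,\dots,w_k)$ such that some interleaving of the $w_j$ leads from $s$ to a final state. Replacing an occurrence of $\bullet$ by $a\circ\bullet$ prefixes $a$ to one of the words. Hence each letter belongs to all its types, and only encodings of positive instances are accepted. Derivations have linearly many steps, so the language is in NP.
\end{proof}

\section{Conclusions and Future Work}\label{S:future}

Medial extraction takes Lambek grammars beyond the semilinear languages, but it does not by itself make them intractable. Any number of gaps can be combined with islands, products, and types of arbitrary order. Hardness does appear when an extracted type introduces hypotheses of its own in an associative context, or when scope-taking operators can be nested and interleaved.

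Our bounds concern a fixed grammar, and the degree of the polynomial depends on it. Some such dependence is unavoidable unless $\mathrm{P}=\mathrm{NP}$~\cite{Dorre96,Pentus06}. We do not know whether, in Theorem~\ref{Th:main}, the degree can be bounded in terms of the order and the number of gap types alone, as the results of~\cite{Pentus10,KKMS} would suggest. We have also not classified every individual gap type: products of variables, for instance, are covered by neither Theorem~\ref{Th:main} nor Theorem~\ref{Th:lower}. Finally, it would be useful to extend Lemma~\ref{Lm:interp} to the bracket-controlled contraction used for parasitic gaps~\cite{Morrill11}, and to find a linguistically adequate restriction of $(\mathsf{q})$ that avoids part~3 of Theorem~\ref{Th:lower}.

\begin{thebibliography}{99}

\bibitem{AP18} A.~Amarilli and C.~Paperman. Topological sorting with regular constraints. In {\em Proc.\ ICALP}, 2018.

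\bibitem{Barry91} G.~Barry, M.~Hepple, N.~Leslie, and G.~Morrill. Proof figures and structural operators for categorial grammar. In {\em Proc.\ EACL}, 1991.

\bibitem{Buszkowski05} W.~Buszkowski. Lambek calculus with nonlogical axioms. In {\em Language and Grammar}, pages 77--93. CSLI, 2005.

\bibitem{Dorre96} J.~D\"orre. Parsing for semidirectional Lambek grammar is NP-complete. In {\em Proc.\ ACL}, 1996. arXiv:cmp-lg/9605016.

\bibitem{Emms93} M.~Emms. Extraction covering extensions of the Lambek calculus are not context free. In {\em Proc.\ 9th Amsterdam Colloquium}, 1993.

\bibitem{HP79} J.~Hopcroft and J.-J.~Pansiot. On the reachability problem for 5-dimensional vector addition systems. {\em Theoretical Computer Science}, 8:135--159, 1979.

\bibitem{Jaeger04} G.~J\"ager. Residuation, structural rules and context freeness. {\em Journal of Logic, Language and Information}, 13:47--59, 2004.

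\bibitem{Kanazawa} M.~Kanazawa. On the recognizing power of the Lambek calculus with brackets. arXiv:1709.07695, 2017.

\bibitem{KKMS} M.~Kanovich, S.~Kuznetsov, G.~Morrill, and A.~Scedrov. A polynomial-time algorithm for the Lambek calculus with brackets of bounded order. In {\em Proc.\ FSCD}, LIPIcs 84, pages 22:1--22:17, 2017.

\bibitem{Lambek58} J.~Lambek. The mathematics of sentence structure. {\em American Mathematical Monthly}, 65:154--170, 1958.

\bibitem{Lambek61} J.~Lambek. On the calculus of syntactic types. In {\em Structure of Language and Its Mathematical Aspects}, pages 166--178. AMS, 1961.

\bibitem{Moortgat96} M.~Moortgat. Multimodal linguistic inference. {\em Journal of Logic, Language and Information}, 5:349--385, 1996.

\bibitem{Moortgat96q} M.~Moortgat. Generalized quantifiers and discontinuous type constructors. In {\em Discontinuous Constituency}. Mouton de Gruyter, 1996.

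\bibitem{Moortgat99} M.~Moortgat. Constants of grammatical reasoning. In {\em Constraints and Resources in Natural Language Syntax and Semantics}. CSLI, 1999.

\bibitem{Moot08} R.~Moot. Lambek grammars, tree adjoining grammars and hyperedge replacement grammars. In {\em Proc.\ TAG+9}, 2008.

\bibitem{Moot18} R.~Moot. Chart parsing multimodal grammars. arXiv:1804.02286, 2018.

\bibitem{Moot26} R.~Moot. Type-logical grammars and formal languages. arXiv:2611.12618, 2026.

\bibitem{Morrill92} G.~Morrill. Categorial formalisation of relativisation: pied piping, islands, and extraction sites. Technical report, Universitat Polit\`ecnica de Catalunya, 1992.

\bibitem{Morrill11} G.~Morrill. {\em Categorial Grammar: Logical Syntax, Semantics, and Processing}. Oxford University Press, 2011.

\bibitem{Parikh66} R.~Parikh. On context-free languages. {\em Journal of the ACM}, 13:570--581, 1966.

\bibitem{Pentus93} M.~Pentus. Lambek grammars are context free. In {\em Proc.\ LICS}, pages 429--433, 1993.

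\bibitem{Pentus06} M.~Pentus. Lambek calculus is NP-complete. {\em Theoretical Computer Science}, 357:186--201, 2006.

\bibitem{Pentus10} M.~Pentus. A polynomial-time algorithm for Lambek grammars of bounded order. {\em Linguistic Analysis}, 36:441--471, 2010.

\bibitem{Pshenitsyn25} T.~Pshenitsyn. First-order intuitionistic linear logic and hypergraph languages. In {\em Proc.\ ICALP}, LIPIcs 334, 2025. arXiv:2502.05816.

\bibitem{Rambow94} O.~Rambow. Multiset-valued linear index grammars: imposing dominance constraints on derivations. In {\em Proc.\ ACL}, 1994.

\bibitem{Roorda91} D.~Roorda. {\em Resource Logics: Proof-Theoretical Investigations}. PhD thesis, University of Amsterdam, 1991.

\bibitem{Sudborough78} I.~H.~Sudborough. On the tape complexity of deterministic context-free languages. {\em Journal of the ACM}, 25:405--414, 1978.

\end{thebibliography}

\end{document}
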